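\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}

\title{Sharp Discrete Unique Continuation at Every Point of a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_N^{(n)}=\{\alpha\in\Z_{\ge0}^n:\alpha_1+\cdots+\alpha_n=N\}$, and
consider functions $g$ on this set with
\[
\sum_{i=1}^n g(\beta+e_i)=0,\qquad \beta\in\Delta_{N-1}^{(n)}.
\]
For a point $a\in\Delta_N^{(n)}$ with $a_1\ge\cdots\ge a_n$, put $a_{n+1}=0$ and
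\[
M(a)=(a_1+a_2+1)(a_3+a_4+1)\cdots .
\]
We show that the smallest support of such a function with $g(a)\ne0$ has
between $c_nM(a)$ and $M(a)$ points. It has exactly $M(a)$ points when at most
four coordinates of $a$ are nonzero. In particular, the minimum at the center
$(R,\ldots,R)$ is $(R+1)(2R+1)$ for $n=3$ and $(2R+1)^2$ for $n=4$. The bound
$c_nM(a)$ tolerates exponentially small errors in the relations and counts
values that are not exponentially small. We also remove the logarithmic loss
from unique continuation for Schr\"odinger equations on $\Z^d$, which proves a
conjecture of Li.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

For $n\ge2$ and $N\ge0$, write
\[
\Delta_N^{(n)}:=\{\alpha\in\Z_{\ge0}^n:\alpha_1+\cdots+\alpha_n=N\}.
\]
We call $g:\Delta_N^{(n)}\to\C$ a \emph{solution} if
\begin{equation}\label{eq:relation}
\sum_{i=1}^n g(\beta+e_i)=0,\qquad\beta\in\Delta_{N-1}^{(n)},
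\end{equation}
with no condition when $N=0$. For $a\in\Delta_N^{(n)}$, the quantity to be
determined is
\[
s(a):=\min\{|\supp g|:\ g\text{ is a solution and }g(a)\ne0\}.
\]

Li \cite[Theorem~2.1]{Li} proved that
$s(R,\ldots,R)\ge c_nR^{\lceil n/2\rceil}$ and that the exponent is optimal. For
$n=3$ the lower bound goes back to Li and Zhang \cite[Theorem~1.9]{LZ}. Liu,
Shi, and Zhang \cite[Theorem~2.2]{LSZ} made the estimate quantitative and
extended it to an arbitrary point $a$. These results leave open the value of the
minimum for every $n\ge3$. For $n\ge4$, they also leave open its order of
magnitude when the coordinates of $a$ have different sizes.

Arrange the coordinates of $a$ in decreasing order, pair consecutive ones, and
let $M(a)=(a_1+a_2+1)(a_3+a_4+1)\cdots$. Theorem~\ref{thm:main} gives
\[
c_nM(a)\le s(a)\le M(a)
\]
at every point of every simplex, and
\[
s(a)=M(a)\qquad\text{if at most four coordinates of $a$ are nonzero.}
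\]
So the order of magnitude is settled for all $n$, and the exact value for
$n\le4$. Theorem~\ref{thm:robust} gives the same lower bound $c_nM(a)$ in the
quantitative setting of \cite{LSZ}. We expect that $s(a)=M(a)$ always, but we do
not prove this when five or more coordinates are nonzero.

The relations \eqref{eq:relation} come from unique continuation for the
equation $\Delta u=Vu$ on $\Z^d$. Estimates of this kind enter the proofs of
Anderson--Bernoulli localization in \cite{BK,DS,LZ,LLZ}. Li conjectured that a
solution with $u(0)\ne0$ is nonzero at $cL^{\lceil d/2\rceil}$ or more sites of
a cube of radius $L$, whatever the potential \cite[Conjecture~1.2]{LiSupport}.
This was known up to a factor $\log L$, by \cite{LZ} for $d=3$ and by
\cite[Theorem~2.4]{LSZ} in general. Wang \cite{Wang} removed the logarithm for
harmonic functions on $\Z^3$. Theorem~\ref{thm:lattice} removes it for all
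potentials and all $d\ge3$.

We now describe the proofs. The exact result makes no use of Pascal matrices.
The weights $g(\alpha)/\alpha!$ annihilate all polynomials of degree less than
$N$, so the support of a solution is a Cayley--Bacharach set. A small set of
this kind lies on a curve of low degree, and it has many points on each
component of that curve. On the other hand, an averaging argument shows that an
irreducible curve of degree $\delta$ through $a$ contains at most
$\delta(a_1+a_2+1)$ points of the simplex. The two estimates are incompatible
precisely when the support has fewer than $M(a)$ points. Wang \cite{Wang}
earlier combined Cayley--Bacharach sets with curves, excluding the curves by a
different argument that gives the exponent but not the constant.

For general $n$, the estimates of \cite{Li,LSZ} work at the single scale $N$.
This is wasteful when $a$ has small coordinates. We prove a form of the Pascal
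uncertainty principle that counts cubes of side $\rho$ rather than points. It
shows that the support is at least $j$-dimensional at every scale below
$a_{2j-1}$. Applying it successively at the scales $a_1,a_3,a_5,\ldots$ produces
the product $a_1a_3a_5\cdots$.

On $\Z^d$, we find a simplex on an $\ell^1$-sphere around each site $z$, and we
charge $z$ to large values of $u$ on that simplex. The logarithm disappears when
only the \emph{boundary} of the simplex is charged.

Section~\ref{sec:main} contains the statements and the results quoted from
elsewhere, and Section~\ref{sec:normal} sets up the polynomial dictionary. The
exact lower bound is proved in Section~\ref{sec:curves}.
Sections~\ref{sec:product}--\ref{sec:scales} treat general $n$, and
Section~\ref{sec:lattice} treats $\Z^d$. The extremal examples are in
Section~\ref{sec:optimal}.

\section{Main results and the methods}\label{sec:main}

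\subsection{Notation and main theorems}

We use standard multi-index notation, and inequalities between vectors are
coordinatewise. We write $[k]=\{1,\ldots,k\}$, $\one$ for an all-ones vector,
$\chi_T$ for the indicator vector of $T$, and $\pi_T$ for the projection to the
coordinates in $T$. The coefficient of $x^\omega$ in $p$ is $[x^\omega]p$. For
$v\in\Z^n$, let $v_1^*\ge\cdots\ge v_n^*$ be the numbers $|v_i|$ in decreasing
order, and set $v_i^*=0$ for $i>n$. Define
\[
M(a):=\prod_{j=1}^{\lceil n/2\rceil}\bigl(a^*_{2j-1}+a^*_{2j}+1\bigr).
\]
Unless stated otherwise, positive constants $c,C$ depend only on the number of
coordinates.

\begin{theorem}[Minimal supports]\label{thm:main}
Let $n\ge2$, $N\ge0$, and $a\in\Delta_N^{(n)}$.
\begin{enumerate}
\item[(i)] We have $c_nM(a)\le s(a)\le M(a)$, where $c_n>0$ depends only on $n$.
\item[(ii)] If at most four coordinates of $a$ are nonzero, then $s(a)=M(a)$. In
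particular,
\[
s(R,R,R)=(R+1)(2R+1),\qquad s(R,R,R,R)=(2R+1)^2 .
\]
\item[(iii)] We have $s(a)\ge\prod_{i=1}^n(a_i+1)^{1/2}$. At the center,
\[
s(R\one)\ge(R+1)^{n/2}\quad(n\text{ even}),\qquad
s(R\one)\ge5^{-n}(R+1)^{(n+1)/2}\quad(n\text{ odd}).
\]
\end{enumerate}
\end{theorem}

The examples giving the upper bound are real, so the theorem also holds for
real-valued solutions.

\begin{theorem}[Quantitative form]\label{thm:robust}
For each $n\ge2$ there are $c_n,C_n>0$ with the following property. Let
$g:\Delta_N^{(n)}\to\C$ satisfy $g(a)\ne0$ and
\[
\Bigl|\sum_{i=1}^ng(\beta+e_i)\Bigr|\le e^{-C_nN}|g(a)|,
\qquad\beta\in\Delta_{N-1}^{(n)}.
\]
Then
\[
\#\{\alpha:|g(\alpha)|\ge e^{-C_nN}|g(a)|\}\ge c_nM(a).
\]
\end{theorem}

Let $Q_L=[-L,L]^d\cap\Z^d$ and
$(\Delta u)(x)=\sum_{|y-x|_1=1}(u(y)-u(x))$.

\begin{theorem}[Unique continuation on $\Z^d$]\label{thm:lattice}
Let $d\ge3$ and $K\ge0$. There are $c_d,C_{d,K}>0$ such that the following holds
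for every integer $L\ge1$. If $u:Q_L\to\C$ satisfies $u(0)\ne0$ and $\Delta u=Vu$
on $Q_{L-1}$, where $|V|\le K$, then
\[
\#\{x\in Q_L:|u(x)|\ge e^{-C_{d,K}L^2}|u(0)|\}\ge c_dL^{\lceil d/2\rceil}.
\]
\end{theorem}

Since $c_d$ does not depend on $K$, we get
$|\supp u|\ge c_dL^{\lceil d/2\rceil}$ for an arbitrary potential. This is
\cite[Conjecture~1.2]{LiSupport}, the cases $d\le2$ being known. The count is of
the optimal order by \cite[Proposition~2.3]{LiSupport}.

\subsection{Hilbert functions of finite sets}

For a nonempty finite set $Z\subset\C^n\subset\mathbb P^n$, let $H_Z(t)$ be the
dimension of the space of functions on $Z$ given by polynomials of degree at
most $t$. Put $H_Z(-1)=0$ and $h_Z(t)=H_Z(t)-H_Z(t-1)$. Then
$\sum_th_Z(t)=|Z|$. We use two known facts. The first is a case of Macaulay's
growth theorem \cite[Section~4.2]{BH}. The second is due to Bigatti, Geramita,
and Migliore \cite[Theorem~3.6]{BGM}; see also the survey \cite{Migliore}.

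\begin{proposition}\label{prop:BGM}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] If $h_Z(t)\le t$, then $h_Z(t+1)\le h_Z(t)$.
\item[(b)] Suppose that $h_Z(t)=h_Z(t+1)=\delta$ with $1\le\delta\le t$. Then the
forms of degree at most $t$ vanishing on $Z$ generate the saturated ideal of a
reduced scheme $W\subset\mathbb P^n$ of dimension one and degree $\delta$,
possibly with isolated points. This ideal is $t$-regular.
\end{enumerate}
\end{proposition}

\subsection{The Pascal input}

Li's Pascal uncertainty principle \cite[Lemma~4.2]{Li} says that $q(y)$ and
$q(y+1)$ together have at least $\deg q+2$ nonzero coefficients when $q\ne0$. To
control magnitudes, we use the following interpolation theorem of Liu, Shi, and
Zhang \cite[Theorem~4.4]{LSZ}.

\begin{proposition}\label{prop:decoder}
Let $J,E\subseteq\{0,\ldots,L\}$ and $\kappa\in J$, with $|J|+|E|\le\kappa+1$.
There is a polynomial $P(x)=\sum_{i=0}^\kappa d_i\binom xi$ such that
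$P(\kappa)=1$, $P=0$ on $J\setminus\{\kappa\}$, $d_i=0$ for $i\in E$, and
\[
\max_{j\in\{0,\ldots,L\}}|P(j)|\le(6e)^L,\qquad \sum_i|d_i|\le2(4e)^L .
\]
\end{proposition}

\subsection{Comparison with the earlier bounds}

At the center, \cite[Theorem~2.1]{Li} gives $R^2/8$ for $n=3$ and $R^2/80$ for
$n=4$. Both are replaced here by the exact minimum. For large $n$ the constant
in \cite{Li} is $n^{-n/2}e^{O(n)}$. Theorem~\ref{thm:main} shows that the best
constant is in fact $e^{O(n)}$, and that for even $n$
\[
(R+1)^{n/2}\le s(R\one)\le(2R+1)^{n/2}.
\]

At a general point, \cite[Theorem~2.2]{LSZ} is Theorem~\ref{thm:robust} with
$M(a)$ replaced by
\[
\Phi_n(a)=\frac{(a_n^*+1)\prod_{i\le n-2}(a_i^*+1)}
{(N+1)^{\lfloor(n-2)/2\rfloor}}.
\]
The two quantities are comparable when $n=3$, or when all coordinates are
comparable. In general $M(a)$ is much larger. For $a=(A,B,\ldots,B)$ with
$A\ge B\ge1$, the ratio $M(a)/\Phi_n(a)$ has order
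$(A/B)^{\lfloor(n-2)/2\rfloor}$. By Theorem~\ref{thm:main}(i), no further
improvement in the order of the count is possible at any point.

\section{Factorial normalization}\label{sec:normal}

Following \cite[Section~3]{Li}, we attach to $g:\Delta_N^{(n)}\to\C$ the form
\[
F(z)=\sum_\alpha g(\alpha)\frac{z^\alpha}{\alpha!}.
\]
The coefficients of $N!F$ are the values of $g$ times multinomial coefficients.
These multinomial coefficients are at least $1$ and have sum $n^N$.

\begin{lemma}\label{lem:normal}
The function $g$ is a solution if and only if $F(z+t\one)=F(z)$ identically. In
that case the following hold.
\begin{enumerate}
\item[(a)] For $b\in\Z_{\ge0}^n$ with $|b|\le N$, the function
$\gamma\mapsto g(b+\gamma)$ is a solution on $\Delta_{N-|b|}^{(n)}$, and its form
is $\partial^bF$.
\item[(b)] Every polynomial $P$ of degree less than $N$ satisfies
$\sum_\alpha P(\alpha)g(\alpha)/\alpha!=0$.
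\end{enumerate}
\end{lemma}

\begin{proof}
The form $\partial^bF$ has coefficients $g(b+\gamma)/\gamma!$. Hence
$\sum_i\partial_iF$ has coefficients $\sum_ig(\beta+e_i)/\beta!$. This gives the
equivalence and (a).

For $|b|<N$, the form $\partial^bF$ has positive degree and is invariant under
translation by $\one$. So $\partial^bF(\one)=\partial^bF(0)=0$. This is (b) for
the polynomial $\prod_i\alpha_i(\alpha_i-1)\cdots(\alpha_i-b_i+1)$, and these
polynomials span the space of polynomials of degree less than $N$.
\end{proof}

As in \cite{LSZ}, approximate relations are reduced to exact ones by a stability
estimate.

\begin{lemma}\label{lem:correct}
If $|\sum_ig(\beta+e_i)|\le\eta$ for all $\beta\in\Delta_{N-1}^{(n)}$, then there
is a solution $\tilde g$ with $|g-\tilde g|\le n^N\eta$ everywhere.
\end{lemma}

\begin{proof}
Set $\tilde g=g$ on $\{\alpha_n=0\}$, and extend it by
$\tilde g(\beta+e_n)=-\sum_{i<n}\tilde g(\beta+e_i)$. The largest error $E_k$ on
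$\{\alpha_n=k\}$ satisfies $E_0=0$ and $E_{k+1}\le(n-1)E_k+\eta$. Hence
$E_k\le n^k\eta$.
\end{proof}

\section{Curves through a lattice point and the exact bound}\label{sec:curves}

A \emph{curve} is a finite union of irreducible algebraic curves in $\C^n$. Its
degree is the sum of the degrees of their projective closures. We first bound
the number of points of the simplex on a curve through $a$.

\begin{lemma}\label{lem:curve}
Let $N\ge1$, $a\in\Delta_N^{(n)}$, and $\mu=a_1^*+a_2^*$. An irreducible curve
$\Gamma$ of degree $\delta$ through $a$ contains at most $\delta(\mu+1)$ points
of $\Delta_N^{(n)}$.
\end{lemma}

\begin{proof}
Let $X=\Gamma\cap\Delta_N^{(n)}$, and let $I$ be the set of coordinates that are
not constant on $\Gamma$. Every $\alpha\in X$ agrees with $a$ outside $I$, so
$\sum_{i\in I}\alpha_i=\sum_{i\in I}a_i$. If $|I|=1$, it follows that $X=\{a\}$.

Suppose that $|I|\ge2$. Then $\sum_{i\in I}a_i\le|I|\mu/2$, and therefore
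\[
\sum_{i\in I}(\mu-\alpha_i)_+\ge\frac{|I|\mu}2,\qquad\alpha\in X.
\]
For $i\in I$, each hyperplane $\{x_i=k\}$ meets $\Gamma$ in at most $\delta$
points, by B\'ezout's theorem. Thus
\[
\sum_{\alpha\in X}(\mu-\alpha_i)_+\le\delta\sum_{k=0}^\mu(\mu-k)
=\frac{\delta\mu(\mu+1)}2 .
\]
Sum the first inequality over $X$ and the second over $I$. Since $\mu\ge1$, we
obtain $|X|\le\delta(\mu+1)$.
\end{proof}

Say that a nonempty finite set $Z\subset\C^n$ has \emph{order at least $N$} if
there is a function $w:Z\to\C\setminus\{0\}$ with
$\sum_{\zeta\in Z}w(\zeta)P(\zeta)=0$ for all $P$ of degree less than $N$. This
is the Cayley--Bacharach condition in degree $N-1$. The next lemma is of a known
type. See \cite{EP} for plane sets, and \cite{Banerjee,LSU} for related
statements and for the passage to a component used below.

\begin{lemma}\label{lem:CB}
Let $Z$ have order at least $N$, and let $k\ge1$ satisfy $2k\le N+2$. If no curve
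of degree less than $k$ contains $Z$, then $|Z|\ge k(N+2-k)$.
\end{lemma}

\begin{proof}
Write $h=h_Z$. We have $H_Z(N-1)<|Z|$, and $h$ stays zero once it vanishes.
Hence $h(t)\ge1$ for $0\le t\le N$. We claim that
\begin{equation}\label{eq:hvector}
h(t)\ge\min(t+1,\ k,\ N+1-t),\qquad0\le t\le N.
\end{equation}
Suppose that this fails at $t_0$. Then $h(t_0)\le t_0$, so $h$ is nonincreasing
from $t_0$ on, by Proposition~\ref{prop:BGM}(a). It cannot decrease strictly
throughout $[t_0,N]$, because $h(t_0)\le N-t_0$ and $h(N)\ge1$. So for some
$t\in[t_0,N-1]$,
\[
h(t)=h(t+1)=\delta,\qquad1\le\delta\le\min(t,k-1).
\]

Let $W\supset Z$ be the scheme given by Proposition~\ref{prop:BGM}(b). Since its
ideal is $t$-regular, every section of $\mathcal O_W(t-1)$ is the restriction of
a form of degree $t-1$. If some $\zeta\in Z$ were an isolated point of $W$, there
would thus be a polynomial of degree at most $t-1<N$ that is nonzero at $\zeta$
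and vanishes on $Z\setminus\{\zeta\}$. This is impossible, as $w(\zeta)\ne0$.
Therefore $Z$ lies on the one-dimensional part of $W$, whose degree is
$\delta<k$. This contradiction proves \eqref{eq:hvector}.

Summing \eqref{eq:hvector} over $t$ gives
$|Z|\ge\sum_{j=1}^k(N+3-2j)=k(N+2-k)$.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $a\in\Delta_N^{(n)}$ and $\mu=a_1^*+a_2^*$. If $2\mu\ge N$, then
\[
s(a)\ge(\mu+1)(N-\mu+1).
\]
\end{proposition}

\begin{proof}
We may assume that $N\ge1$. Put $\nu=N-\mu\le N/2$. Let $g$ be a solution with
$g(a)\ne0$, and let $S=\supp g$. By Lemma~\ref{lem:normal}(b), the weights
$w(\alpha)=g(\alpha)/\alpha!$ show that $S$ has order at least $N$. Let $\Gamma$
be a curve of least degree $\delta$ containing $S$. It suffices to prove that
$\delta\ge\nu+1$, since Lemma~\ref{lem:CB} with $k=\nu+1$ then gives
$|S|\ge(\nu+1)(\mu+1)$.

Suppose that $\delta\le\nu$. Let $\Gamma_1$ be an irreducible component of
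$\Gamma$ through $a$, and let $\delta_1$ be its degree. Let $\Gamma'$ be the
union of the other components, which may be empty, and put
\[
Z=S\setminus\Gamma'\subset\Gamma_1.
\]
By the minimality of $\delta$, the set $Z$ is nonempty and lies on no curve of
degree less than $\delta_1$.

A curve of degree $\delta-\delta_1$ is cut out, as a set, by polynomials of
degree at most $\delta-\delta_1$; one can take cones over it. A generic
combination $P$ of these polynomials vanishes on $\Gamma'$ and at no point of
$Z$. If $\Gamma'$ is empty, take $P=1$. The weights $wP$ show that $Z$ has order
at least $N'=N-\delta+\delta_1$. Moreover $2\delta_1\le N'$, because
$\delta+\delta_1\le2\nu\le N$. Lemma~\ref{lem:CB} therefore gives
\[
|Z|\ge\delta_1(N'+2-\delta_1)=\delta_1(N-\delta+2)\ge\delta_1(\mu+2).
\]
This contradicts Lemma~\ref{lem:curve} for $\Gamma_1$.
\end{proof}

If $a_5^*=0$, then $N-\mu=a_3^*+a_4^*\le\mu$, and the proposition gives
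$s(a)\ge M(a)$. This is the lower bound in Theorem~\ref{thm:main}(ii).

\section{A product inequality}\label{sec:product}

The next proposition is the first assertion of Theorem~\ref{thm:main}(iii), and
it contains the assertion for even $n$. Its first step is a familiar way of
comparing sparsity with the span of derivatives \cite{BR,Forbes}. Its second is a
count in the style of Donoho and Stark \cite{DonohoStark}. Wang's
position--translation principle \cite{Wang} is a related inequality for harmonic
functions.

\begin{proposition}\label{prop:product}
If $g$ is a solution and $g(a)\ne0$, then $|\supp g|^2\ge\prod_i(a_i+1)$.
\end{proposition}

\begin{proof}
Let $S=\supp g$. Choose a set $E$ of multi-indices such that
$\{\partial^\gamma F:\gamma\in E\}$ is a basis of the span of all derivatives of
$F$, including $F$ itself.

We claim that the forms $z^\gamma\partial^\gamma F$, $\gamma\in E$, are linearly
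independent. Substituting $z=\one+x$ into a relation among them and using
Lemma~\ref{lem:normal} gives
\[
\sum_{\gamma\in E}\lambda_\gamma(\one+x)^\gamma\,\partial^\gamma F(x)=0 .
\]
If $t$ is the largest $|\gamma|$ with $\lambda_\gamma\ne0$, the part of degree
$N-t$ is $\sum_{|\gamma|=t}\lambda_\gamma\partial^\gamma F(x)\ne0$. This proves
the claim. All these forms lie in the span of the monomials $z^\alpha$ with
$\alpha\in S$, so $|E|\le|S|$.

For $0\le\beta\le a$, the monomial $z^\beta$ occurs in $\partial^{a-\beta}F$. It
therefore occurs in some $\partial^\gamma F$ with $\gamma\in E$. Each of these
has at most $|S|$ monomials. Hence $\prod_i(a_i+1)\le|E|\,|S|\le|S|^2$.
\end{proof}

\section{A coarse Pascal uncertainty principle}\label{sec:coarse}

For a polynomial $p$ and $\tau>0$, let $\supp_\tau p$ be the set of exponents
whose coefficients have modulus at least $\tau$. For $X\subset\Z^k$ and an
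integer $\rho\ge1$, let $\cN_\rho(X)$ be the number of cubes
$\rho v+\{0,\ldots,\rho-1\}^k$, $v\in\Z^k$, that meet $X$. Throughout this
section, $L\ge1$ is an integer and $\theta=100^{-L}$. We begin by recording the
form in which Proposition~\ref{prop:decoder} is used.

\begin{lemma}\label{lem:pascal}
If $q\in\C[y]$ has degree at most $L$ and $|[y^\kappa]q|\ge1$, then
\[
|\supp_\theta q(y)|+|\supp_\theta q(y+1)|\ge\kappa+2 .
\]
\end{lemma}

\begin{proof}
Write $q(y)=\sum u_jy^j$ and $q(y+1)=\sum v_iy^i$, so that
$v_i=\sum_j\binom jiu_j$. Let $J$ and $E$ be the two sets in the statement, and
suppose that $|J|+|E|\le\kappa+1$. The polynomial of
Proposition~\ref{prop:decoder} satisfies $\sum_jP(j)u_j=\sum_id_iv_i$. Hence
\[
|u_\kappa|\le\theta\bigl((L+1)(6e)^L+2(4e)^L\bigr)\le\theta(20e)^L<1,
\]
a contradiction.
\end{proof}

The induction in the next lemma follows \cite[Lemma~5.1]{Li}, with cubes in
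place of points.

\begin{lemma}\label{lem:tensor}
If $p\in\C[x_1,\ldots,x_k]$ has degree at most $L$ and $|[x^\kappa]p|\ge1$, then
\[
\sum_{T\subseteq[k]}\cN_\rho\bigl(\supp_{\theta^k}p(x+\chi_T)\bigr)
\ge\prod_{i=1}^k\frac{\kappa_i+1}\rho .
\]
\end{lemma}

\begin{proof}
For $k=0$ both sides equal $1$. For $k\ge1$, write $x=(x',y)$ and
$q(x')=[y^{\kappa_k}]p$. Fix $T'\subseteq[k-1]$, and expand
\[
p(x'+\chi_{T'},y)=\sum_\omega x'^\omega\varphi_\omega(y).
\]
Then $[y^{\kappa_k}]\varphi_\omega=[x'^\omega]q(x'+\chi_{T'})$.

Choose one point $\omega$ of $\supp_{\theta^{k-1}}q(x'+\chi_{T'})$ from each cube
that meets this set. Apply Lemma~\ref{lem:pascal} to
$\theta^{1-k}\varphi_\omega$. Since an interval of length $\rho$ holds $\rho$
exponents, we get
\[
\cN_\rho\bigl(\supp_{\theta^k}\varphi_\omega(y)\bigr)
+\cN_\rho\bigl(\supp_{\theta^k}\varphi_\omega(y+1)\bigr)
\ge\frac{\kappa_k+1}\rho .
\]
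Different chosen points $\omega$ give different cubes in $\Z^k$. So the terms
$T=T'$ and $T=T'\cup\{k\}$ together contribute at least
\[
\frac{\kappa_k+1}\rho\,
\cN_\rho\bigl(\supp_{\theta^{k-1}}q(x'+\chi_{T'})\bigr).
\]
Now sum over $T'$ and use the induction hypothesis for $q$.
\end{proof}

We compare the partial translates with $p(x)$ and $p(x+\one)$ by projecting their
supports.

\begin{proposition}\label{prop:two}
Let $k\ge1$, and let $p$ and $\kappa$ be as in Lemma~\ref{lem:tensor}. Put
$h=\lfloor k/2\rfloor$, $\tau=400^{-kL}$, and
$\Sigma=\supp_\tau p(x)\cup\supp_\tau p(x+\one)$. Then
\[
\cN_\rho(\Sigma)\ge2^{-k}\binom{\lfloor L/\rho\rfloor+h}h^{-1}
\prod_{i=1}^k\frac{\kappa_i+1}\rho .
\]
\end{proposition}

\begin{proof}
Let $\omega\in\supp_{\theta^k}p(x+\chi_T)$. Its coefficient is a combination of
the coefficients $[x^\eta]p$ with $\pi_{T^c}\eta=\pi_{T^c}\omega$. There are at
most $(L+1)^k\le2^{kL}$ terms, with multipliers at most $2^L$. One of these
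coefficients thus has modulus at least $\theta^k2^{-(k+1)L}\ge\tau$. Hence
$\pi_{T^c}\omega\in\pi_{T^c}\Sigma$.

The polynomial $p(x+\chi_T)$ is also obtained from $p(x+\one)$ by subtracting $1$
from the variables in $T^c$. The same reasoning gives
$\pi_T\omega\in\pi_T\Sigma$. Therefore
\[
\cN_\rho\bigl(\supp_{\theta^k}p(x+\chi_T)\bigr)
\le\cN_\rho(\pi_T\Sigma)\,\cN_\rho(\pi_{T^c}\Sigma).
\]
One of $T$ and $T^c$ has at most $h$ elements. Points of $\Sigma$ are nonnegative
with coordinate sum at most $L$, so the corresponding factor is at most
$\binom{\lfloor L/\rho\rfloor+h}h$. The other factor is at most
$\cN_\rho(\Sigma)$. Summing over $T$ and applying Lemma~\ref{lem:tensor}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) for odd $n$]
Let $n=2h+1$ and $R\ge1$. Apply Proposition~\ref{prop:two} to $p=N!F/g(R\one)$,
with $k=n$, $L=N=nR$, $\kappa=R\one$, and $\rho=1$. Here
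$\Sigma\subseteq\supp g$, since $p(x+\one)=p(x)$. Also
\[
\binom{nR+h}h\le\Bigl(\frac{en}h\Bigr)^h(R+1)^h\le\sqrt e\,(2e)^h(R+1)^h .
\]
Thus $|\supp g|\ge(R+1)^{h+1}/\bigl(2\sqrt e\,(8e)^h\bigr)\ge5^{-n}(R+1)^{h+1}$.
\end{proof}

\section{Iteration over scales and the sharp order}\label{sec:scales}

The following proposition carries the support from a scale $\ell$ down to a scale
$\rho$. It uses only those coordinates that are at least $\ell$, and it does not
decrease the others.

\begin{proposition}\label{prop:spread}
Let $g$ be a solution on $\Delta_N^{(n)}$, let $k=2j-1\le n$, and let
$1\le\rho\le\ell$ be integers. Suppose that $g(\alpha)\ne0$ and
$\alpha_1,\ldots,\alpha_k\ge\ell$. Then there is a set
$X\subseteq\Delta_N^{(n)}$ of at least $c(\ell/\rho)^j$ points, at mutual
$\ell^\infty$-distance greater than $2n^2\rho$, such that every $\alpha'\in X$
satisfies
\[
\alpha'\ge\alpha-\ell\chi_{[k]},\qquad
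|\alpha'-\alpha|_\infty\le n\ell,\qquad
|g(\alpha')|\ge e^{-C\ell}|g(\alpha)|.
\]
\end{proposition}

\begin{proof}
Put $b=\alpha-\ell\chi_{[k]}$, $L=k\ell$, and $G=L!\,\partial^bF/g(\alpha)$. For
$x\in\C^k$, let $p(x)=G(x,0)$, the last $n-k$ variables being set to zero. Then
$[x^{\ell\one}]p\ge1$. By Lemma~\ref{lem:normal},
\[
p(x+\one)=G(x,-\one).
\]
So the coefficient of $x^\omega$ in either $p(x)$ or $p(x+\one)$ has modulus at
most
\[
n^L\max\bigl\{|g(b+\gamma)/g(\alpha)|:
\gamma\in\Delta_L^{(n)},\ \pi_{[k]}\gamma=\omega\bigr\}.
\]
It follows that the set $\Sigma$ of Proposition~\ref{prop:two} is contained in
$\pi_{[k]}Y$, where
\[
Y=\bigl\{\gamma\in\Delta_L^{(n)}:
|g(b+\gamma)|\ge(400^kn)^{-L}|g(\alpha)|\bigr\}.
\]
Here $h=j-1$, and
$\binom{\lfloor L/\rho\rfloor+h}h\le((k+1)\ell/\rho)^{j-1}$. Therefore
\[
\cN_\rho(Y)\ge2^{-k}(k+1)^{1-j}(\ell/\rho)^j .
\]

Choose one point of $Y$ from each cube that it meets. Sort these cubes by the
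residue of their index $v\in\Z^n$ modulo $2n^2+2$, and keep the largest class.
The retained points are at mutual distance greater than $2n^2\rho$. Their
translates by $b$ form the required set $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust} and of the lower bound in
Theorem~\ref{thm:main}(i)]
First let $g$ be a solution with $g(a)\ne0$. Permute the coordinates so that
$a_1\ge\cdots\ge a_n$. Put
\[
m=\lceil n/2\rceil,\qquad\ell_j=\lfloor a_{2j-1}/m\rfloor\quad(1\le j\le m).
\]
Let $J$ be the number of indices $j$ with $\ell_j\ge1$. Since
$a_{2j-1}+a_{2j}+1\le4m\max(\ell_j,1)$, we have
\begin{equation}\label{eq:Mell}
M(a)\le(4m)^m\,\ell_1\cdots\ell_J .
\end{equation}
Set $\rho_j=\ell_{j+1}$ for $j<J$, and $\rho_J=1$.

We build a tree of depth $J$ with root $a$. For $1\le j\le J$, the children of a
point of generation $j-1$ are the points given by Proposition~\ref{prop:spread}
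with $k=2j-1$, $\ell=\ell_j$, and $\rho=\rho_j$. To check its hypothesis, fix
$i\le2j-1$. The $i$th coordinate has decreased only at the steps $j'<j$ with
$2j'-1\ge i$. There are at most $m-1$ such steps, and each costs at most
$\ell_{j'}\le a_i/m$. So this coordinate is still at least $a_i/m\ge\ell_j$.

All descendants of a point of generation $j$ lie within distance
$n\sum_{j'>j}\ell_{j'}\le n^2\rho_j$ of it. Siblings of generation $j$ are more
than $2n^2\rho_j$ apart. Hence the leaves are distinct points, and their number
is at least
\[
\prod_{j=1}^Jc\,(\ell_j/\rho_j)^j=c^J\ell_1\cdots\ell_J .
\]
If $J=0$, the root is the only leaf. We also have $\sum_j\ell_j\le N$. Together
with \eqref{eq:Mell}, this gives
\begin{equation}\label{eq:exactcount}
\#\{\alpha:|g(\alpha)|\ge e^{-CN}|g(a)|\}\ge c_nM(a),
\end{equation}
which contains the lower bound in Theorem~\ref{thm:main}(i).

Now let $g$ be as in Theorem~\ref{thm:robust}, where we may assume that $N\ge1$.
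If $C_n$ is large, Lemma~\ref{lem:correct} gives a solution $\tilde g$ with
$|g-\tilde g|\le\frac14e^{-CN}|g(a)|$. In particular
$|\tilde g(a)|\ge\frac34|g(a)|$. At each point counted by \eqref{eq:exactcount}
for $\tilde g$, we then have
$|g|\ge\frac12e^{-CN}|g(a)|\ge e^{-C_nN}|g(a)|$.
\end{proof}

\section{Boundary charging on the lattice}\label{sec:lattice}

We need a two-facet estimate of the kind used in \cite[Proposition~6.1]{Li} and
\cite{LSZ}. The form we require follows quickly from
Proposition~\ref{prop:two}.

\begin{lemma}\label{lem:facets}
Let $d\ge3$ and $h=\lfloor(d-2)/2\rfloor$. There is a constant $C_1=C_1(d)>0$
with the following property. Let $L\ge\max(N,1)$, and let
$g:\Delta_N^{(d)}\to\C$ satisfy $g(a)\ne0$ and
$|\sum_ig(\beta+e_i)|\le e^{-C_1L}|g(a)|$ for all $\beta$. Then
\[
\#\{\alpha:\alpha_{d-1}\alpha_d=0,\ |g(\alpha)|\ge e^{-C_1L}|g(a)|\}
\ge2^{-d}(L+1)^{-h}\prod_{i=1}^{d-2}(a_i+1).
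\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:correct}, used as in the previous proof, it is enough to treat
solutions. If $\alpha_d\ge1$, the relation at $\alpha-e_d$ gives some $i<d$ with
$|g(\alpha-e_d+e_i)|\ge|g(\alpha)|/d$. Iterating this from $a$, we reach a point
$\gamma$ with $\gamma_d=0$, $\gamma_i\ge a_i$ for $i<d$, and
$|g(\gamma)|\ge d^{-N}|g(a)|$.

For $x\in\C^{d-2}$, put $p(x)=N!F(x,1,0)/g(\gamma)$. Then
$p(x+\one)=N!F(x,0,-1)/g(\gamma)$. Since $F$ is homogeneous, each coefficient of
$p(x)$ or $p(x+\one)$ is, up to sign, a single coefficient of $N!F/g(\gamma)$ on
the facet $\alpha_d=0$ or $\alpha_{d-1}=0$. Apply Proposition~\ref{prop:two}
with $k=d-2$, $\kappa=\pi_{[d-2]}\gamma$, and $\rho=1$. Each point of $\Sigma$ is
the projection of a point $\alpha$ on these facets with
$|g(\alpha)|\ge400^{-dL}d^{-2L}|g(a)|$. Since $\binom{L+h}h\le(L+1)^h$, the
lemma follows.
\end{proof}

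The passage from the lattice to a simplex by summing over signs is related to
the Walsh transform used in \cite{LSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We may assume that $|u(0)|=1$ and $L\ge2$. Put $r=\lfloor L/2\rfloor$ and
\[
\Pi(v)=\prod_{i=1}^{d-2}(v_i^*+1),\qquad v\in\Z^d .
\]
Let $A=C_1+d$, and choose $B>0$ with $2^d(3d+K)3^{dA}e^{-B}\le e^{-C_1}$. Define
\[
\mathcal S=\{y\in Q_L:|u(y)|\ge e^{-(A+dA+B)L^2}\},\qquad
\mathcal V=\{v\in Q_L:v_d^*\le1\}.
\]
We shall prove that every $z\in\Z^d$ with $|z|_1\le r$ satisfies
\begin{equation}\label{eq:charge}
\sum_{y\in\mathcal S,\ y-z\in\mathcal V}\frac1{\Pi(y-z)}
\ge\frac1{e\,4^d(L+1)^h}.
\end{equation}

Fix $z$. The ball $\{y:|y-z|_1\le r\}$ contains $0$ and lies in $Q_L$. Let $x$ be
a point of this ball that maximizes
\[
\mathcal W(y)=|u(y)|\,\Pi(y-z)^{AL}\,e^{-BL|y-z|_1}.
\]
Comparing with $y=0$ and using $1\le\Pi(x-z)\le e^{dL}$, we find that
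\begin{equation}\label{eq:ux}
|u(x)|\ge e^{-(dA+B)L^2}.
\end{equation}
Put $a_i=|x_i-z_i|$ and $N=|a|$, and permute the coordinates so that
$a_1\ge\cdots\ge a_d$. Let
\[
b_i=\lceil a_i/2\rceil\quad(i\le d-2),\qquad
b_i=\min(a_i,1)\quad(i=d-1,d).
\]
For $\alpha\in\Z_{\ge0}^d$, let $Y(\alpha)$ be the set of points $y$ such that
$|y_i-z_i|=b_i+\alpha_i$ for all $i$, and $y_i-z_i$ has the sign of $x_i-z_i$
whenever $a_i\ge1$. These sets are disjoint, and each has at most $2^d$ points.
Define
\[
g(\alpha)=\sum_{y\in Y(\alpha)}u(y),\qquad\alpha\in\Delta_{N-|b|}^{(d)}.
\]
Since $Y(a-b)=\{x\}$, we have $g(a-b)=u(x)$.

We next estimate the errors in the simplex relations for $g$. Let
$|\beta|=N-|b|-1$. The points of $Y(\beta)$ lie in $Q_{L-1}$, so we may sum the
equation
\[
\sum_{|y'-y|_1=1}u(y')=(2d+V(y))\,u(y)
\]
over $y\in Y(\beta)$. The neighbors $y'$ with $|y'-z|_1=N$ run exactly once
through $\bigcup_iY(\beta+e_i)$, so they contribute $\sum_ig(\beta+e_i)$. Every
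other term involves a point $y''$ with $|y''-z|_1\le N-1$ and
\[
|y_i''-z_i|+1\ge\max(b_i,1)\ge(a_i+1)/3,\qquad i\le d-2 .
\]
Thus $\Pi(y''-z)\ge3^{-d}\Pi(x-z)$, and the maximality of $x$ gives
$|u(y'')|\le3^{dAL}e^{-BL}|u(x)|$. Consequently
\[
\Bigl|\sum_ig(\beta+e_i)\Bigr|
\le2^d(3d+K)3^{dAL}e^{-BL}|u(x)|\le e^{-C_1L}|u(x)|.
\]

Apply Lemma~\ref{lem:facets} at the point $a-b$, noting that
$a_i-b_i+1\ge(a_i+1)/2$ for $i\le d-2$. For each $\alpha$ counted there, choose
$y\in Y(\alpha)$ with $|u(y)|\ge2^{-d}|g(\alpha)|$. This yields at least
$4^{-d}(L+1)^{-h}\Pi(x-z)$ distinct points $y$ with
\[
|y-z|_1=N,\qquad y-z\in\mathcal V,\qquad|u(y)|\ge e^{-AL}|u(x)|.
\]
By \eqref{eq:ux}, they belong to $\mathcal S$. For each of them, the inequality
$\mathcal W(y)\le\mathcal W(x)$ gives $\Pi(y-z)\le e\,\Pi(x-z)$. This proves
\eqref{eq:charge}.

There are at least $cL^d$ choices of $z$. Summing \eqref{eq:charge} over them
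gives
\[
cL^{d-h}\le|\mathcal S|\sum_{v\in\mathcal V}\frac1{\Pi(v)}.
\]
For $v\in\mathcal V$, the smallest coordinate $v_d^*$ takes only two values.
Hence
\[
\sum_{v\in\mathcal V}\frac1{\Pi(v)}
\le2^{d+1}d!\sum_{L\ge v_1\ge\cdots\ge v_{d-1}\ge0}\
\prod_{i=1}^{d-2}\frac1{v_i+1}
=2^{d+1}d!\,(L+1).
\]
The equality is obtained by summing over $v_{d-1},v_{d-2},\ldots,v_2$ in turn:
the sum over $v_{i+1}$ produces $v_i+1$, which cancels the next factor. We
conclude that $|\mathcal S|\ge c_dL^{d-h-1}=c_dL^{\lceil d/2\rceil}$.
\end{proof}

\section{Optimality}\label{sec:optimal}

It remains to prove the upper bound in Theorem~\ref{thm:main}. We adapt the
examples of \cite[Section~8]{Li} to an arbitrary point.

\begin{proposition}
For every $a\in\Delta_N^{(n)}$, there is a real solution $g$ with $g(a)\ne0$ and
$|\supp g|\le M(a)$.
\end{proposition}

\begin{proof}
Assume that $a_1\ge\cdots\ge a_n$. For even $n$, let
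\[
F(z)=\prod_{j=1}^{\lfloor n/2\rfloor}(z_{2j-1}-z_{2j})^{a_{2j-1}+a_{2j}}.
\]
For odd $n$, multiply this product by $(z_n-z_1)^{a_n}$. In both cases $F$ is a
form of degree $N$ that is invariant under translation along $\one$. Expanding
the factors gives at most $M(a)$ monomials.

When $n$ is odd, the variable $z_n$ occurs only in the last factor, so that
factor must contribute $z_n^{a_n}$ to $z^a$. The remaining factors involve
disjoint pairs of variables. Therefore
\[
[z^a]F=\pm\prod_{j=1}^{\lfloor n/2\rfloor}
\binom{a_{2j-1}+a_{2j}}{a_{2j}}\ne0 .
\]
By Lemma~\ref{lem:normal}, $g(\alpha)=\alpha!\,[z^\alpha]F$ is the required
solution.
\end{proof}

\begin{remark}
We conjecture that these examples are always minimal, that is, $s(a)=M(a)$ for
all $a$. Lemma~\ref{lem:curve} holds for every $n$. The restriction to four
nonzero coordinates comes from Lemma~\ref{lem:CB}, which gives bounds that are at
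most quadratic in $N$. The first open case at the center is $n=5$, where the
conjectured minimum is $(R+1)(2R+1)^2$.
\end{remark}

\end{document}
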